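\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem*{mainthm}{Theorem 1}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\SD}{\mathscr{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mr}{M_{reg}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title{A short proof of Chow's theorem for Levi-flat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-P\'erez, Mol and Rosas proved that a real analytic Levi-flat hypersurface in $\Pe^n$, with algebraic leaves and singular set of real dimension at most $2n-4$, has a rational first integral and is semialgebraic. We obtain the first integral from Hurwitz's theorem on zero-free functions and a minimality argument in linear algebra. The proof is the same in every dimension and involves no intersection multiplicities. We also prove the semialgebraicity directly, and relax the bound to $2n-3$.
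\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Chow \cite{chow}, closed complex analytic subsets of $\Pe^n$ are algebraic. Real analytic sets need not be, and one may ask what survives for those that are swept out by complex hypersurfaces. A real analytic hypersurface $M$ is \emph{Levi-flat} when its regular part $\Mr$ is foliated by complex hypersurfaces, called the \emph{Levi leaves}.

Lebl \cite[Th.~1.1]{lebl12} proved that an irreducible Levi-flat hypersurface in $\Pe^n$ has a rational first integral, and lies in a real algebraic hypersurface, if it has infinitely many algebraic leaves and a meromorphic first integral near each point of $\overline{\Mr}$. In \cite{lebl15} he showed that algebraic leaves alone do not suffice, and he studied the case where the leaves are hyperplanes. (For recent criteria that start from an ambient holomorphic foliation, see \cite{scardua}.) Fern\'andez-P\'erez, Mol and Rosas \cite{FMR} replaced the local first integrals by a bound on the singular set. Our purpose is to give a simpler proof of their result:

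\begin{mainthm}
Let $M\subset\Pe^n$, $n\ge2$, be an irreducible real analytic Levi-flat hypersurface. Assume that each Levi leaf lies in a complex algebraic hypersurface and that $\dim_\R\sing(\overline{\Mr})\le 2n-4$. Then some singular holomorphic foliation on $\Pe^n$ with a rational first integral extends the Levi foliation, and $M$ is semialgebraic.
\end{mainthm}

The proof in \cite{FMR} has three stages. In the plane, the leaves are sorted by their intersection numbers with the branches of a fixed leaf, and B\'ezout's theorem puts infinitely many of them in a pencil. Generic plane sections carry this to $\Pe^n$. A tangency set and the irreducibility of $M$ then take care of the remaining leaves.

Here one step replaces all three. Let $W$ be a smallest vector space of forms of one degree that contains the equations of infinitely many leaves. On any given leaf, the equations of the other leaves have no zeros outside a fixed proper algebraic subset. By Hurwitz's theorem, those in $W$ have only finitely many restrictions up to scalars. By minimality, all of $W$ restricts to a line. So a quotient of two elements of $W$ is constant on every leaf.

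The idea of studying the other leaves on a fixed one comes from \cite{FMR}. The finiteness statement we use, Lemma \ref{lem-units}, is a variant of the unit theorem of Rosenlicht and Samuel \cite{rosenlicht,samuel}, which is usually proved with valuations; we claim no novelty for the statement. Another route to the first integral is the theorem of Bogomolov, Pirutka and Silberstein on uncountable families of disjoint divisors \cite[Th.~1.4]{BPS}. Its proof uses alterations, the Hodge index theorem and Albanese varieties.

The article is arranged as follows. Section \ref{sec-leaves} describes how algebraic leaves meet, and Section \ref{sec-chow} constructs the first integral. These two sections replace the proof in \cite{FMR}, where semialgebraicity is stated as a consequence without a separate argument. So as not to rely on Lebl's theorem for that consequence, we prove it in Section \ref{sec-semialg}. Section \ref{sec-more} gives two further applications.

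\section{Singular Levi-flat hypersurfaces and algebraic leaves}
\label{sec-leaves}

Real analytic sets are closed sets defined locally by real analytic equations. Let $M\subset\Pe^n$ be one of dimension $2n-1$, and let $\Mr$ be the set of points near which $M$ is an analytic manifold of that dimension. Then $\dim_\R(M\setminus\Mr)\le 2n-2$, and
\[
S=\sing(\overline{\Mr})=\overline{\Mr}\setminus\Mr
\]
is compact and semianalytic. Levi-flatness amounts to Cartan's normal form \cite{cartan}: around each point of $\Mr$ there are holomorphic coordinates $w$ in which $M=\{\IM w_n=0\}$. The plaques $\{w_n=t\}$, $t\in\R$, glue into the Levi leaves.

We take \emph{irreducible} in the sense used in the proof in \cite{FMR}: $M$ has no proper real analytic subset of dimension $2n-1$ (see also Remark \ref{rem-global}). This is needed only at the end of Section \ref{sec-semialg}, to control $M\setminus\overline{\Mr}$.

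We use two standard facts \cite{BM,BCR}. First, a compact semianalytic set is a finite union of connected analytic submanifolds, its \emph{strata}, which can be taken semialgebraic if the set is. Second, the \emph{identity principle}: a connected analytic submanifold that meets a real analytic set in a subset of full dimension is contained in that set.

\begin{lem}
\label{lem-finite}
A compact semianalytic set $A\subset\Pe^n$ with $\dim_\R A\le 2k$ contains only finitely many irreducible complex algebraic sets of dimension $k$.
\end{lem}

\begin{proof}
Such a set $Z$ meets some stratum of $A$ in real dimension $2k$. By the identity principle $Z$ contains this stratum, so it is its Zariski closure.
\end{proof}

From now on $M$ is Levi-flat and each Levi leaf lies in an algebraic hypersurface. Let $\SC$ be the set of Zariski closures of the leaves. These are irreducible hypersurfaces, since the leaves are connected complex manifolds.

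\begin{lem}
\label{lem-leaves}
\begin{enumerate}
\item[(a)] Every $X\in\SC$ lies in $M$, and infinitely many members of $\SC$ have the same degree.
\item[(b)] If $X\in\SC$ and $\dim_\R(X\cap S)\le 2n-4$, then one proper algebraic subset of $X$ contains $X\cap Y$ for all $Y\in\SC\setminus\{X\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The smooth part $X_{reg}$ is connected and dense in $X$, and has a non-empty open subset in $M$. So $X\subset M$ by the identity principle. In Cartan coordinates, $w_n$ is real on $X$, hence locally constant on $X$. Thus $X$ contains only countably many plaques of the chart. It follows that $\SC$ is uncountable, and some degree occurs infinitely often.

(b) We have just seen that a member of $\SC$ through a point of $\Mr$ coincides there with the plaque. So distinct members do not meet in $\Mr$. The set $X_{reg}\setminus S$ is connected, because we remove a closed semianalytic set of real codimension at least two. It meets $\Mr$, which is open and closed in $M\setminus S$, so it lies in $\Mr$. Hence $X\subset\overline{\Mr}$ and $X\cap Y\subset X\cap S$. All components of the sets $X\cap Y$ have complex dimension $n-2$, so by Lemma \ref{lem-finite} there are finitely many of them in total. Take their union.
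\end{proof}

\section{Chow's theorem}
\label{sec-chow}

Recall \emph{Hurwitz's theorem}: on a connected complex manifold, a locally uniform limit of zero-free holomorphic functions is zero-free or identically zero. Recall also \emph{Chevalley's theorem}: morphisms of varieties map constructible sets (Boolean combinations of algebraic sets) to constructible sets.

\begin{lem}
\label{lem-units}
Let $E$ be a finite dimensional space of regular functions on a smooth irreducible quasi-projective variety $V$. Up to constant factors, $E$ contains only finitely many zero-free functions.
\end{lem}

\begin{proof}
Fix $p\in V$ and a norm on $E$, and let $K$ be the set of zero-free $f\in E$ with $f(p)=1$. It is constructible, because the functions that have a zero form the projection of $\{(f,x)\in E\times V: f(x)=0\}$. It is also bounded. Otherwise there would be $f_k\in K$ with $\|f_k\|\to\infty$ and $f_k/\|f_k\|\to f\neq0$; then $f(p)=0$, contrary to Hurwitz's theorem. So each linear coordinate on $E$ maps $K$ to a bounded constructible subset of $\C$, that is, to a finite set.
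\end{proof}

\begin{prop}
\label{prop-pencil}
Let $\SD$ be an infinite family of irreducible hypersurfaces of degree $d$ in $\Pe^n$. There are two members $\{F=0\}$ and $\{G=0\}$ of $\SD$ with the following property. If an irreducible hypersurface $X$ meets all members of $\SD\setminus\{X\}$ inside one proper algebraic subset $B\subset X$, then $X$ lies in a member of the pencil spanned by $F$ and $G$.
\end{prop}

\begin{proof}
Among the vector spaces of forms of degree $d$ that contain equations of infinitely many members of $\SD$, choose $W$ of least dimension. Let $F,G\in W$ be equations of two distinct members.

Given $X$ and $B$, take a homogeneous coordinate $z_0$ that is not identically zero on $X$. Put $V=X_{reg}\setminus(B\cup\{z_0=0\})$ and consider the linear map
\[
r\colon W\to\mathcal{O}(V),\qquad r(H)=(H/z_0^d)|_V .
\]
It sends the equations of infinitely many members of $\SD$ to zero-free functions. By Lemma \ref{lem-units}, infinitely many of these functions lie in a single one-dimensional subspace $\ell$. Then $r^{-1}(\ell)=W$, by the minimality of $W$. So $r(F)$ and $r(G)$ are linearly dependent, and a non-trivial combination of $F$ and $G$ vanishes on $X$.
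\end{proof}

\begin{proof}[Proof of Theorem 1: the first integral]
Apply Proposition \ref{prop-pencil} to an infinite subfamily of $\SC$ of constant degree. By Lemma \ref{lem-leaves}(b), every $X\in\SC$ lies in a member of the resulting pencil. So $F/G$ is a non-constant rational function that is constant on each Levi leaf.

The foliation by the levels of $F/G$ is defined by $\omega=G\,dF-F\,dG$, divided by the common factor of its coefficients. In Cartan coordinates, the holomorphic form $\omega\wedge dw_n$ vanishes at all points of $\{\IM w_n=0\}$, hence identically. So this foliation extends the Levi foliation.
\end{proof}

\section{Semialgebraicity}
\label{sec-semialg}

We keep $F$ and $G$ as above, and view $\Pe^n$ as a real algebraic subset of some $\R^m$ by means of the functions $z_i\bar z_j/|z|^2$. The next lemma is due to Lebl \cite[Th.~1.1]{lebl12}. As in his work, the argument rests on the expansion into homogeneous parts from the classical proof of Chow's theorem.

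\begin{lem}
\label{lem-cone}
$\Mr$ lies in a proper real algebraic subset $N$ of $\Pe^n$.
\end{lem}

\begin{proof}
The set $\{F=G=0\}$ has codimension two and is non-empty, since $n\ge2$. Take generic affine coordinates $z$ centered at one of its points, and let $f,g$ be the dehomogenizations of $F,G$. Then
\[
\phi=(f,g,z_3,\dots,z_n)\colon(\C^n,0)\to(\C^n,0)
\]
is a finite map germ. So $\phi$ is open, and $\C\{z,\bar z\}$ is a finite module over $\C\{\phi,\bar\phi\}$ by the Weierstrass finiteness theorem. Let $\rho\ne0$ be a local equation of $M$. The constant term of an integral equation of least degree for $\rho$ is a non-zero multiple of $\rho$. Write this term as $h(\phi,\bar\phi)$.

Suppose that the member $\{bF=aG\}$ of the pencil lies in $M$. As $\phi$ is open, $h(u,\bar u)=0$ at $u=(\lambda a,\lambda b,u')$ for all small $(\lambda,u')\in\C\times\C^{n-2}$. Expand this identity in $\lambda,\bar\lambda,u',\bar u'$. The coefficients are the values at $(a,b)$ of bihomogeneous polynomials that depend only on $h$, and one of these polynomials, $Q$, is non-zero. Therefore the set
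\[
N=\{Q(F,G,\bar F,\bar G)=0\}
\]
contains every member of the pencil that lies in $M$. It is a proper subset because $F/G$ is not constant.

The reducible forms of a given degree make up an algebraic set, and $F$ is not in it. So only finitely many members of the pencil are reducible. Hence all but finitely many $X\in\SC$ are whole members, and these lie in $N$. Their union contains a dense subset of $\Mr$, so $\Mr\subset N$.
\end{proof}

To reach the ``umbrella handles'' $M\setminus\overline{\Mr}$ we use a general fact, which comes from the familiar description of the analytic components of an algebraic set.

\begin{lem}
\label{lem-handles}
Let $A\subset\R^m$ be a compact real analytic set. Every semialgebraic $T\subset A$ lies in a subset of $A$ that is both semialgebraic and real analytic.
\end{lem}

\begin{proof}
We use induction on $k=\dim T$, starting from $T=\emptyset$. Let $Z\subset\C^m$ be the Zariski closure of $T$, and $Z^\circ$ its smooth part of dimension $k$. The real points of $Z^\circ$ form a $k$-dimensional analytic manifold with complexification $Z^\circ$. Let $T_0$ be the union of those connected components of this manifold that lie in $A$. It is semialgebraic.

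Cover $A$ by finitely many balls $U_i\subset\C^m$ such that $A\cap U_i$ is the set of real zeros of a holomorphic function $\rho_i$ on $U_i$. Let $Y_i$ be the set of real points of those irreducible components of $Z\cap U_i$ on which $\rho_i$ vanishes. Then $Y_i\subset A$, and $Y_i$ is real analytic in $U_i\cap\R^m$. It is also semialgebraic, because these components are closures in $U_i$ of connected components of $Z_{reg}\cap U_i$. Moreover,
\[
Y_i\cap Z^\circ=T_0\cap U_i ,
\]
since a real point of $Z^\circ\cap U_i$ belongs to either side exactly when $\rho_i$ vanishes on $Z$ near it.

By this equality and the identity principle, the semialgebraic set $(T\cup\bigcup_i Y_i)\setminus T_0$ has dimension less than $k$. By induction it lies in a semialgebraic, real analytic set $T_1\subset A$. Then $T_0\cup T_1$ is a semialgebraic subset of $A$ containing $T$. It is real analytic because it coincides with $Y_i\cup T_1$ in $U_i$.
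\end{proof}

\begin{proof}[Proof of Theorem 1: conclusion]
By Lemma \ref{lem-cone} and the identity principle, $\overline{\Mr}$ is the closure of the union of those $(2n-1)$-dimensional strata of $N$ that lie in $M$. So it is semialgebraic. By Lemma \ref{lem-handles}, it lies in a semialgebraic, real analytic set $M'\subset M$. Since $\dim_\R M'=2n-1$ and $M$ is irreducible, $M'=M$.
\end{proof}

\begin{rem}
\label{rem-global}
If $M$ has a global analytic equation, one may instead take irreducibility among globally defined sets, following Whitney and Bruhat \cite{WB}. Proper globally defined subsets of $M$ then have smaller dimension, and the conclusion still holds. In the proof of Lemma \ref{lem-handles} for $T=\overline{\Mr}$, replace the balls by one semialgebraic neighborhood $U_1$ of $\Pe^n$ in $\C^m$. The set $Y_1\subset M$ is then semialgebraic, globally defined and of dimension $2n-1$, so it equals $M$.
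\end{rem}

\section{Larger singular sets and Levi foliations}
\label{sec-more}

Proposition \ref{prop-pencil} treats one leaf at a time, so we can afford a few exceptional leaves. For hyperplane leaves, the following bound appears in \cite{lebl15}.

\begin{cor}
Theorem 1 holds with $2n-3$ in place of $2n-4$.
\end{cor}

\begin{proof}
If $X\in\SC$ and $\dim_\R(X\cap S)=2n-3$, then $X$ contains a stratum of $S$ of that dimension, and is its Zariski closure. So Lemma \ref{lem-leaves}(b) applies to all but finitely many $X\in\SC$, and these lie in members of the pencil. They cover a dense subset of $\Mr$, so $\omega\wedge dw_n=0$ as before. Section \ref{sec-semialg} applies without change.
\end{proof}

The bound cannot be raised to $2n-2$, as the non-semialgebraic hypersurface in $\Pe^2$ constructed in \cite{lebl15} shows.

A \emph{singular Levi foliation} $\G$ on $\Pe^n$ is given by local real analytic $(1,0)$-forms that agree up to non-vanishing factors and define, outside their zero set $\sing(\G)$, a real analytic foliation by complex hypersurfaces. We recover the second theorem of \cite{FMR}:

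\begin{cor}
If all leaves of $\G$ are algebraic and $\dim_\R\sing(\G)\le 2n-4$, then $\G$ has a rational first integral.
\end{cor}

\begin{proof}
Let $X$ be the Zariski closure of a leaf. By analytic continuation, $X_{reg}$ is tangent to $\G$. So $X$ coincides with a plaque near each of its points outside $\sing(\G)$. Hence there are uncountably many such $X$, and two of them meet only inside $\sing(\G)$. Apply Proposition \ref{prop-pencil} to infinitely many of one degree. By Lemma \ref{lem-finite}, every $X$ satisfies its hypothesis, so $F/G$ is constant on every leaf.
\end{proof}

\end{document}
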